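# Exact operator inference with minimal data and near-optimal conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenberger, Sanderse and Stabile proved that an intrusive polynomial reduced-order model can be recovered exactly from the minimal number of single-step snapshots. Their theorem guarantees that the square data matrix is invertible. We determine how well conditioned this matrix can be. For every fixed degree set with largest degree $l$, the smallest possible condition number in reduced dimension $n$ is $n^{\lfloor l/2\rfloor/2+o(1)}$. This order is attained with the minimal number of snapshots, and no amount of additional data lowers the exponent. In comparison, the original states give a condition number of order at least $n^{l-1}$. Our general construction is probabilistic and asymptotic. We also give explicit states with condition number $O(n^{l/2})$ for every degree set, and with the optimal order $\sqrt n$ for linear-quadratic models.

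**Keywords.** operator inference, nonintrusive model reduction, multivariate interpolation, condition number

## 1. Introduction

Reduced-order models (ROMs) make repeated simulations of large dynamical systems affordable. Building them by projection requires the operators of the full-order model (FOM), which many solvers do not expose. Operator inference [1] therefore fits the reduced operators to solver output. With re-projected data, the fit returns the intrusive operators whenever the data matrix has full rank [2].

Rosenberger, Sanderse and Stabile [3] showed how to guarantee this rank with as few snapshots as possible. They start single explicit Euler steps from sums of basis vectors. Full rank, however, does not control the amplification of errors in the data, and [3] leaves the search for better conditioned states as an open problem.

Existing results address other regimes. Active operator inference [4] selects informative samples from a dictionary. Frame subsampling [5, 6] gives good conditioning with slightly more points than unknowns, but its bounds degenerate as the oversampling disappears. Optimal designs for quadratic regression are known when the design may be any probability measure [7]. Bounds for Vandermonde matrices cover one real variable [8], separated nodes on the torus [9], and degrees comparable to the number of nodes [10]. For degree one, well-conditioned square sign matrices exist in every dimension [11]. We know of no result that identifies the best conditioning of a square data matrix for fixed higher degree and growing dimension.

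Here we prove that this best condition number is
$$n^{\lfloor l/2\rfloor/2+o(1)}$$
for every degree set with largest degree $l$, gaps included. The lower bound is elementary and holds for any number of snapshots. The main work is to attain it without a single extra snapshot. Most coefficients are measured with random orthogonal bases of product vectors. The remaining measurements are superimposed on some of these, in a way that can be undone stably.

Section 2 recalls the result of [3] and shows that its states are ill-conditioned. Section 3 presents the new results, and Section 4 discusses what remains open. The main construction occupies Appendix A.

## 2. Preliminaries

We fix a finite degree set $\mathcal I\subset\mathbb N_0$ and an input dimension $N_u$, and put
$$l=\max\mathcal I\ge1,\qquad m=\lfloor l/2\rfloor .$$
Positive constants $c,C$ may depend on $\mathcal I$ and $N_u$, but never on the ROM dimension $n$. Unmarked norms are Euclidean for vectors and tensors, and spectral for matrices.

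### 2.1. Exact operator inference

Let the FOM right-hand side $f$ be the sum of a polynomial in the state with degrees in $\mathcal I$ and a linear function of the input $u\in\mathbb R^{N_u}$. For a basis $V\in\mathbb R^{N\times n}$ with orthonormal columns, the intrusive operator $\tilde O$ is defined by
$$V^Tf(Vx,u)=\tilde O\,p(x,u).$$
The vector $p(x,u)$ lists the $n_p$ monomials in $x\in\mathbb R^n$ with degree in $\mathcal I$, followed by $u$. Its length is $n_f=n_p+N_u$.

One explicit Euler step from $Vx_k$ with input $u_k$ reveals $f(Vx_k,u_k)$. After projection, $K$ such snapshots yield
$$\dot X=\tilde OP,\qquad P=[\,p(x_1,u_1)\ \cdots\ p(x_K,u_K)\,].\tag{1}$$
They determine $\tilde O$ if and only if $P$ has rank $n_f$, which requires $K\ge n_f$. We write $\kappa(P)=\sigma_{\max}(P)/\sigma_{\min}(P)$, where $\sigma_{\min}$ is the $n_f$-th singular value.

Let $\mathcal P^n_{\mathcal I}$ be the space of polynomials on $\mathbb R^n$ with degrees in $\mathcal I$. We call the points of $\mathbb N_0^n$ whose coordinate sum lies in $\mathcal I$ the *lattice states*.

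**Theorem 2.1** (Full rank [3]). *Interpolation in $\mathcal P^n_{\mathcal I}$ at the lattice states is uniquely solvable.*

### 2.2. Conditioning and interpolation

Let $\|g\|$ denote the Euclidean norm of the monomial coefficients of $g\in\mathcal P^n_{\mathcal I}$. Then
$$\sigma_{\min}(P)^2\|g\|^2\le\sum_kg(x_k)^2\le\sigma_{\max}(P)^2\|g\|^2,\tag{2}$$
and both constants are sharp if $N_u=0$.

Inputs are added as in [3], up to a scale factor. Suppose that $n_p$ states give an invertible monomial matrix $\bar P$, and let $\rho=\sigma_{\min}(\bar P)$. Appending the pairs $(0,\rho e_k)$, $k\le N_u$, gives
$$P=\begin{bmatrix}\bar P&Z\\0&\rho I\end{bmatrix},\qquad\|Z\|\le\sqrt{N_u}.$$
Hence $\|P\|\le\|\bar P\|+\sqrt{N_u}$ and $\|P^{-1}\|\le\rho^{-1}(1+\sqrt{N_u}/\rho)$. All our constructions have $\rho\ge c$, so it suffices to carry them out for $N_u=0$.

### 2.3. Ill-conditioning of the lattice states

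**Proposition 2.2.** *The data matrix of [3] satisfies $\kappa(P)\ge c\,n^{l-1}$.*

*Proof.* This matrix is block triangular, so $\kappa(P)\ge\kappa(\bar P)$. We may assume $n\ge l$. Put $s=x_1+\dots+x_n$, $\mathcal I^+=\mathcal I\setminus\{0\}$ and $i_0=\min\mathcal I^+$.

Choose a nonzero $h\in\operatorname{span}\{s^{i-i_0}:i\in\mathcal I^+\}$ that vanishes on $\mathcal I^+\setminus\{i_0\}$. By Descartes' rule of signs, its degree is $l-i_0$. The polynomial
$$g=h(s)\prod_{k=0}^{i_0-1}(x_1-ks/i_0)\in\mathcal P^n_{\mathcal I}$$
vanishes at every lattice state except $i_0e_1$, where its value is independent of $n$. The $\binom{n-1}{l-1}$ square-free monomials of degree $l$ containing $x_1$ have the same nonzero coefficient in $g$, also independent of $n$. Thus $\sigma_{\min}(\bar P)\le C\binom{n-1}{l-1}^{-1/2}$.

The row of $\bar P$ belonging to $x_1^l$ contains at least $\binom{n-1}{l-1}$ ones, so $\sigma_{\max}(\bar P)\ge\binom{n-1}{l-1}^{1/2}$. ∎

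## 3. Well-conditioned exact operator inference

### 3.1. A lower bound for arbitrary snapshot data

Powers of $\|x\|^2$ take large values at real states in relation to the norm of their coefficients. This limits the conditioning of every data set.

**Theorem 3.1** (Lower bound). *For any number of real snapshots such that $P$ has rank $n_f$,*
$$\kappa(P)\ge\frac{n^{m/2}}{\sqrt{l!\,m!}}.$$

*Proof.* Summing the left inequality of (2) over all monomials of degree $l$ gives
$$\sum_k\|x_k\|^{2l}\ge\sigma_{\min}^2\,n^l/l!.$$
The squared coefficient norm of $\|x\|^{2m}$ is a sum of squared multinomial coefficients, and is at most $m!\,n^m$.

If $l=2m$, apply the right inequality of (2) to $\|x\|^{2m}$. If $l=2m+1$, apply it to the $n$ products of $\|x\|^{2m}$ with a coordinate, and add. In both cases
$$\sum_k\|x_k\|^{2l}\le\sigma_{\max}^2\,m!\,n^{l-m}.$$
Comparing the two estimates proves the claim. ∎

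### 3.2. Minimal data with the optimal exponent

Our main result matches this exponent with a square data matrix.

**Theorem 3.2** (Near-optimal conditioning with minimal data). *For every $\varepsilon>0$ there is $C_\varepsilon=C(\mathcal I,N_u,\varepsilon)$ with the following property. For every $n$ there are exactly $n_f$ pairs $(x_k,u_k)$, with $x_k\in[-1,1]^n$, such that*
$$\kappa(P)\le C_\varepsilon\,n^{m/2+\varepsilon}\qquad\text{and}\qquad\sigma_{\min}(P)\ge C_\varepsilon^{-1}\,n^{l/2-\varepsilon}.$$

Appendix A contains the proof. The exponent $l/2$ is optimal as well. For states in the cube, each monomial row of a square $P$ has norm at most $\sqrt{n_f}\le Cn^{l/2}$.

### 3.3. Exact and stable reconstruction

**Corollary 3.3.** *Generate single-step data from the pairs of Theorem 3.2, and solve $\hat OP=\dot X+E$, where $E$ is an arbitrary data error. If $E=0$, then $\hat O=\tilde O$. In general, for $\tilde O\ne0$,*
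$$\frac{\|\hat O-\tilde O\|_F}{\|\tilde O\|_F}\le C_\varepsilon\,n^{m/2+\varepsilon}\,\frac{\|E\|_F}{\|\dot X\|_F}.$$

*Proof.* By (1), $\hat O-\tilde O=EP^{-1}$ and $\|\dot X\|_F\le\|\tilde O\|_F\|P\|$. ∎

The states do not depend on the FOM. The number of time steps and the required access to the solver are the same as in [3].

### 3.4. Explicit states

Part of the improvement can be obtained by a simple change to the lattice states. Let $\mathbf 1=(1,\dots,1)^T$, $w=\mathbf 1/\sqrt n$ and $W=I+w\mathbf 1^T$. Then
$$\|W^{-1}\|\le1,\qquad\|W^{-1}\mathbf 1\|\le1.\tag{3}$$

**Proposition 3.4** (Shifted lattice states).

1. *For every $\mathcal I$, the states $Wa$, with $a$ a lattice state, give $\|P^{-1}\|\le C$ and $\kappa(P)\le Cn^{l/2}$.*
2. *For $\mathcal I=\{1,2\}$ and $n\ge2$, the states $e_i+e_j$ $(i\le j)$ and $e_k+w$ give $\|P^{-1}\|\le C$ and $\kappa(P)\le C\sqrt n$.*

*Proof.* 1. Let $a$ be a lattice state with support $S$. The map $x\mapsto(x_S,\sum_{k\notin S}x_k)$ sends lattice states to lattice states in $|S|+1$ variables, and it sends only $a$ to $(a_S,0)$. The Lagrange polynomial of $a$ is therefore the composition of this map with the Lagrange polynomial of $(a_S,0)$.

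The latter comes from a finite list that depends only on $\mathcal I$. It is divisible by each $x_k$ with $k\in S$, by Theorem 2.1 on the hyperplane $x_k=0$. Boundedly many lattice states share a support. Hence the interpolant of data $y$ at the lattice states has the form $H(x,\mathbf 1^Tx)$, with a polynomial $H$ in $n+1$ variables satisfying $\|H\|\le C\|y\|$.

The interpolant at the shifted states is $H(W^{-1}x,\mathbf 1^TW^{-1}x)$. By (3), this is a linear substitution of norm at most $2$. It increases the coefficient norm by a bounded factor, since that norm is comparable to the norm of the symmetric coefficient tensors. Thus $\|P^{-1}\|\le C$. Finally, $\|Wa\|\le2l$ gives $\|P\|_F\le Cn^{l/2}$.

2. Let $g\in\mathcal P^n_{\{1,2\}}$, let $\delta$ be the norm of its values at the given states, and put $a_i=g(e_i)$. Comparing values at the lattice states shows that
$$g=h+(2-\mathbf 1^Tx)\,a^Tx,\qquad h=\sum_{i<j}g(e_i+e_j)x_ix_j+\tfrac12\sum_ig(2e_i)x_i(x_i-1).$$
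If $H$ is the symmetric matrix of the quadratic part of $h$, then
$$\big(g(e_k+w)\big)_k=h(w)\mathbf 1+2Hw+(1-\sqrt n)Wa.$$
Since $|h(w)|\le2\delta$ and $\|H\|\le\delta$, (3) gives $(\sqrt n-1)\|a\|\le5\delta$. Hence $\|g\|\le\|h\|+C\sqrt n\,\|a\|\le C\delta$.

The columns belonging to $e_i+e_j$, $i<j$, form a zero-one matrix with five ones per column and at most $n$ per row. The other $2n$ columns have bounded norm. Thus $\|P\|\le C\sqrt n$. ∎

For the three test problems of [3], the exponents of $n$ in the condition number compare as follows.

| Problem | $\mathcal I$ | Lattice states | Proposition 3.4 | Optimum |
|---|---|---|---|---|
| Burgers | $\{1,2\}$ | $\ge1$ | $1/2$ | $1/2$ |
| Chafee–Infante | $\{1,2,3\}$ | $\ge2$ | $\le3/2$ | $1/2$ |
| Ice sheet | $\{3,8\}$ | $\ge7$ | $\le4$ | $2$ |

## 4. Conclusion

For every degree set, the optimal growth exponent of the condition number is $\lfloor l/2\rfloor/2$, and the minimal number of snapshots attains it.

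Two questions remain. We have removed the factor $n^\varepsilon$ for linear-quadratic models, but we do not know whether it can be removed in general. Moreover, the constants in Theorem 3.2 are very large, so its construction is not intended for practical ROM dimensions. The states of Proposition 3.4 are easy to implement, though we have not tested them numerically. It would be useful to find equally simple states with the optimal exponent for $l\ge3$.

## Appendix A. Proof of Theorem 3.2

We prove the following sampling inequality.

**Theorem A.1.** *There is $c_0=c_0(l)$ such that, for every integer $T\ge1$ and all sufficiently large $n$, some family $X$ of $n_p$ points in $[-1,1]^n$ satisfies*
$$n^{l-c_0/T}\|g\|^2\le\sum_{x\in X}g(x)^2\le n^{l+m+c_0/T}\|g\|^2\qquad\text{for all }g\in\mathcal P^n_{\mathcal I}.$$

Theorem 3.2 follows from Section 2.2 by taking $T$ large. For the finitely many remaining $n$, use the lattice states divided by $l$.

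### A.1. Outline of proof

We divide the coordinates into cells (Section A.2). Most monomials use $l$ different cells, and their coefficients can be measured with orthogonal bases of product vectors (Section A.3). These measurements also see the remaining coefficients. Section A.4 bounds this interference in a norm that contains partial traces.

Section A.5 finds the exact number of functionals needed to control the remaining coefficients in that norm. Each functional is approximated by an average of $R$ point values. Section A.6 superimposes those $R$ points on $R$ of the orthogonal measurements and separates them again with one further point. Each functional thus costs exactly one point.

The averaging step is a form of Maurey's empirical method [12]. The superposition is in the spirit of the absorbing method in combinatorics [13]. The product bases resemble adaptive local measurements in quantum information.

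Fix $T$ and set
$$b=4l^2(2l+8)+1,\qquad q=\lfloor n^{1/(T+b)}\rfloor,\qquad B=\lfloor n/q^T\rfloor,$$
$$D=lT,\qquad L=q^{l+1},\qquad R=q^{2l+8},\qquad\eta=(q^2R^lL^2)^{-1}.$$
Throughout, $q$ is sufficiently large, so $q^b\le B\le2q^b$. Constants $C$ may now depend on $T$.

An event holds *with overwhelming probability* (w.o.p.) if its failure probability decays faster than every power of $q$. We only intersect polynomially many such events. We use two inequalities of Tropp [14, Theorems 1.1 and 1.3], the second after self-adjoint dilation.

- **Chernoff.** Let $X_c$ be independent positive semidefinite $d\times d$ matrices with $\|X_c\|\le a$ and $\|\sum\mathbb EX_c\|\le\mu$. Then $\mathbb P(\|\sum X_c\|\ge t)\le d(\mathrm e\mu/t)^{t/a}$ for $t\ge\mathrm e\mu$.
- **Hoeffding.** Let $X_1,\dots,X_R$ be independent centered $d_1\times d_2$ matrices with $\|X_c\|\le a$. Then $\mathbb P(\|\sum X_c\|\ge t)\le(d_1+d_2)\exp(-t^2/(8Ra^2))$.

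### A.2. Cells, types and partial traces

Let $F=\mathbb R^q$. Expand $n-Bq^T$ in base $q$. This divides the coordinates of $\mathbb R^n$ into $B$ *full cells*, each a copy of $F^{\otimes T}$, and fewer than $qT$ *short cells* $F^{\otimes T'}$ with $0\le T'<T$. A *product vector* in a cell is a tensor product of vectors of length $\sqrt q$, which we call its *legs*.

A *type* is a multiset $\alpha=(\alpha_1,\dots,\alpha_i)$ of cells, listed in a fixed order, with $i\in\mathcal I$. The indices $1,\dots,i$ are its *slots*. Let $\mathfrak S_\alpha$ be the group that permutes slots with equal cells, and let $V_\alpha$ be the space of invariant tensors in $\alpha_1\otimes\dots\otimes\alpha_i$. Every $g\in\mathcal P^n_{\mathcal I}$ has a unique expansion with $g_\alpha\in V_\alpha$,
$$g(x)=\sum_\alpha\langle g_\alpha,x_{\alpha_1}\otimes\dots\otimes x_{\alpha_i}\rangle,\qquad\sum_\alpha\|g_\alpha\|^2\le\|g\|^2\le l!\sum_\alpha\|g_\alpha\|^2.\tag{4}$$
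If $x=\sum_{a\le r}\xi_av_a$ with product vectors $v_a$, then (4) expands into at most $(l+1)r^l$ *terms*
$$\xi_{a_1}\cdots\xi_{a_i}\langle g_\alpha,v_{a_1}\otimes\dots\otimes v_{a_i}\rangle.$$

A type is *multilinear* if it consists of $l$ distinct full cells, and *deficient* otherwise. There are at most $CqB^{l-1}$ deficient types.

Reserve a set $\mathcal C$ of $\lceil B^{1-1/(2l)}\rceil$ full cells. It contains at least $B^{l-1/2}/C$ multilinear types. Since $B\ge q^3$, we can assign to each deficient type $\alpha$ its own multilinear type $\alpha^*$ inside $\mathcal C$, called its *partner*. A type is *special* if it is deficient or contains a cell of $\mathcal C$. There are at most $CB^{l-1/(2l)}$ special types.

The copies of $F$ in $\alpha_1\otimes\dots\otimes\alpha_i$ are the *modes* of $\alpha$. Mode $(a,t)$ is the $t$-th copy in slot $a$. For a set $\pi$ of disjoint pairs of modes, $\operatorname{tr}_\pi$ denotes contraction over these pairs. We call $\pi$ *admissible* if both of the following hold:

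- Each pair joins two different slots whose cells are equal or both lie in $\mathcal C$.
- The pairs can be colored with $T$ colors so that pairs touching a common slot have different colors.

As an exception, only $\pi=\emptyset$ is admissible for a partner. Summing over admissible $\pi$, define
$$\|\tau\|_*^2=\sum_\pi\|\operatorname{tr}_\pi\tau\|^2,\qquad A_\alpha=\sum_\pi q^{-|\pi|/2}\operatorname{tr}_\pi^T\operatorname{tr}_\pi .$$
Each color is used by at most $m$ pairs, and $\|\operatorname{tr}_\pi\|^2=q^{|\pi|}$. Therefore
$$\|\tau\|^2\le\|\tau\|_*^2\le Cq^{mT}\|\tau\|^2\le Cn^m\|\tau\|^2.\tag{5}$$
For partners and for types that are not special, the two norms coincide.

**Lemma A.2.** *$A_\alpha$ maps $V_\alpha$ into itself, and $\|A_\alpha\tau\|^2\ge\frac12\|\tau\|_*^2$.*

*Proof.* Admissibility is invariant under $\mathfrak S_\alpha$, which gives the first claim.

The map $\Omega_\pi=q^{-|\pi|}\operatorname{tr}_\pi^T\operatorname{tr}_\pi$ is an orthogonal projector. We have $A_\alpha=\sum_\pi q^{|\pi|/2}\Omega_\pi$ and $q^{|\pi|/2}\|\Omega_\pi\tau\|=\|\operatorname{tr}_\pi\tau\|$.

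If $\pi\cup\pi'$ consists of disjoint pairs, then $\langle\Omega_\pi\tau,\Omega_{\pi'}\tau\rangle=\|\Omega_{\pi\cup\pi'}\tau\|^2\ge0$. Otherwise a pair of $\pi$ shares exactly one mode with a pair of $\pi'$. The product of the projectors of these two pairs has norm $1/q$, so $\|\Omega_\pi\Omega_{\pi'}\|\le1/q$. Consequently,
$$\|A_\alpha\tau\|^2\ge\|\tau\|_*^2-\frac1q\Big(\sum_\pi\|\operatorname{tr}_\pi\tau\|\Big)^2\ge(1-C/q)\|\tau\|_*^2.\qquad∎$$

### A.3. Random orthogonal bases

Write $[q]=\{1,\dots,q\}$. For an array $(a_j)$ indexed by $J\subset[q]^D$, put
$$\|a_j\|_J^2=q^{-D}\sum_{j\in J}a_j^2.$$

If a type has $d$ modes, we give them the *positions* $D-d+1,\dots,D$, ordering $(a,t)$ first by $t$ and then by $a$. The modes with a common $t$ form a *layer* of at most $l$ consecutive positions. Fewer than $l(T-t+1)$ modes follow $(a,t)$, so its position exceeds $l(t-1)$. Hence
$$\text{each slot has at most }\lceil k/l\rceil\text{ modes at positions }\le k.\tag{6}$$
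For a multilinear type, the positions identify $V_\alpha$ with $F^{\otimes D}$, and slot $a$ receives the positions $k\equiv a\pmod l$.

Fix an orthogonal basis $f_1,\dots,f_q$ of $F$ with $\|f_k\|=\sqrt q$ and $f_1=(1,\dots,1)^T$. Put $e=f_1/\sqrt q$.

**The product basis.** For each word $\nu$ over $[q]$ of length less than $D$, draw an independent Haar orthogonal matrix $U_\nu$. For $j\in[q]^D$ and $1\le a\le l$, let
$$y_k(j)=U_{j_1\dots j_{k-1}}f_{j_k},\qquad z_a(j)=\bigotimes_{k\equiv a\ (\mathrm{mod}\ l)}y_k(j),\qquad\phi_j=\bigotimes_{k=1}^Dy_k(j).$$
Under the identification above, $\phi_j=z_1(j)\otimes\dots\otimes z_l(j)$. Two words have orthogonal legs at the first position where they differ. Thus
$$\|\langle\tau,\phi_j\rangle\|_{[q]^D}=\|\tau\|\qquad(\tau\in F^{\otimes D}).\tag{7}$$

**The symmetric basis.** Let $\alpha$ be deficient with $d$ modes, and consider the words with $j_1=\dots=j_{D-d}=1$. The group $\mathfrak S_\alpha$ permutes positions within layers. It therefore acts on these words and on their prefixes that end at a layer boundary.

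Draw an independent Haar matrix for each layer and each orbit of the prefixes preceding that layer. Put $y_k'(j)=f_1$ for $k\le D-d$. For $k>D-d$, put $y_k'(j)=U'f_{j_k}$, where $U'$ belongs to the layer of $k$ and to the orbit of the corresponding prefix of $j$. Define $z_a'(j)$ and $\theta_j=\bigotimes_ky_k'(j)$ as before.

The $\theta_j$ are orthogonal, have squared norm $q^D$, and span $e^{\otimes(D-d)}\otimes F^{\otimes d}$. They are permuted by $\mathfrak S_\alpha$. Let $J_\alpha$ contain the lexicographically smallest word of each orbit. Then $|J_\alpha|=\dim V_\alpha$ and
$$\|\langle e^{\otimes(D-d)}\otimes\tau,\theta_j\rangle\|_{J_\alpha}^2\ge\|\tau\|^2/l!\qquad(\tau\in V_\alpha).\tag{8}$$
A prefix of a word in $J_\alpha$ that ends at a layer boundary is the smallest in its own orbit. Hence distinct such prefixes use independent matrices.

### A.4. An upper estimate for tree families

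Consider random product vectors $v_1(j),\dots,v_r(j)$, indexed by $j\in J\subset[q]^D$, whose cells do not depend on $j$. Suppose that $0\le k_0<\dots<k_H=D$ have gaps at most $l$, and that all words of $J$ agree up to position $k_0$. Suppose also that each leg has a *stage* in $\{0,\dots,H\}$, independent of $j$. We speak of a *tree family* if three conditions hold.

- **(T1)** The legs of stage $0$ do not depend on $j$. To each prefix $\nu$ of length $k_h$, $h<H$, belongs a random element $\omega_\nu$. These elements are independent of each other and of the legs of stage $0$. The legs of stage $h+1$ are determined by $j_1\dots j_{k_{h+1}}$ and $\omega_{j_1\dots j_{k_h}}$.
- **(T2)** Each $v_a$ has at most $\lceil k_h/l\rceil$ legs of stage at most $h$.
- **(T3)** The legs of positive stage are partitioned into *clusters*, independently of $j$. Each cluster lies in one stage, and either in one cell or in the cells of $\mathcal C$. For fixed $j$, the clusters are independent, and the law of each is invariant under a common orthogonal transformation of its legs. The clusters can be colored with $T$ colors so that no $v_a$ has two legs of the same color.

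The vectors $z_a(j)$ form a tree family, with $k_h=h$, stage equal to position, and clusters of size one.

**Lemma A.3.** *In a tree family, let $\chi_j=v_{a_1}(j)\otimes\dots\otimes v_{a_i}(j)$, with repetitions allowed, have a type $\alpha$ that is not a partner. Then w.o.p.*
$$\|\langle\tau,\chi_j\rangle\|_J\le q^{l+1/2}\|\tau\|_*\qquad\text{for all }\tau\in V_\alpha.$$

*Proof.* We first treat one cluster. Let $y_1,\dots,y_r$, $r\le l$, have length $\sqrt q$ and a jointly orthogonally invariant law. We claim that
$$\mathbb E\langle\tau,y_1\otimes\dots\otimes y_r\rangle^2\le C\sum_\pi\|\operatorname{tr}_\pi\tau\|^2\qquad(\tau\in F^{\otimes r}),\tag{9}$$
where $\pi$ runs over all sets of disjoint pairs.

Let $O\in\mathbb R^{q\times r}$ be a uniformly random matrix with orthonormal columns. By invariance and the Cauchy–Schwarz inequality, the left side of (9) is at most $q^r\mathbb E\|(O^T)^{\otimes r}\tau\|^2$.

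A standard Gaussian $q\times r$ matrix has the polar decomposition $\Gamma=OS$, with $S$ independent of $O$, and $\mathbb E(S/\sqrt q)^{\otimes r}\to I$ as $q\to\infty$. Jensen's inequality in $S$ gives
$$q^r\,\mathbb E\|(O^T)^{\otimes r}\tau\|^2\le2\,\mathbb E\|(\Gamma^T)^{\otimes r}\tau\|^2.$$
By Wick's formula, the last expectation is a sum of boundedly many inner products of two partial traces of $\tau$, with permuted modes. This proves (9).

Now group the modes of $\alpha$ according to the clusters of the legs that occupy them in $\chi_j$. By (T3), a cluster occupies at most one mode per slot. Let $e_h$ be the number of modes of stage at most $h$. By (T2), $e_h\le k_h+l$. On the modes of stage greater than $h$, define
$$G_h=\sum_\pi\operatorname{tr}_\pi^T\operatorname{tr}_\pi,\qquad \hat G_h=q^{D+l-e_h}G_h,$$
where $\pi$ runs over sets of disjoint pairs, each pair lying within a cluster. The matrix $G_h$ is a tensor product over clusters, and $G_h\succeq I\otimes G_{h+1}$.

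For a prefix $\nu$ of length $k_h$, let $S_\nu=\sum_j\chi_j^{>h}(\chi_j^{>h})^T$. The sum runs over the words of $J$ extending $\nu$, and $\chi_j^{>h}$ is the product of the legs of $\chi_j$ of stage greater than $h$. By (9) and (T3),
$$\mathbb ES_\nu\preceq Cq^{D-k_h}G_h\preceq C\hat G_h.\tag{10}$$

We show by downward induction on $h$ that w.o.p. $S_\nu\preceq\Lambda_h\hat G_h$ for all $\nu$, where
$$\Lambda_H=1,\qquad\Lambda_h=Cq^l+\Lambda_{h+1}\log^2q.$$
For $h=H$, we have $S_\nu=1$, and the claim holds. For $h<H$,
$$S_\nu=\sum_{\nu'}\psi_{\nu'}\psi_{\nu'}^T\otimes S_{\nu'}.$$
Here $\nu'$ runs over the at most $q^l$ extensions of $\nu$ of length $k_{h+1}$. The vector $\psi_{\nu'}$ is the product of the legs of stage $h+1$, so $\|\psi_{\nu'}\|^2=q^{e_{h+1}-e_h}$.

Condition on $\omega_\nu$. By (T1), the $\psi_{\nu'}$ are then fixed, while the $S_{\nu'}$ are independent and keep their laws. Replace $S_{\nu'}$ by zero whenever it violates the induction hypothesis. W.o.p. this changes nothing. Each summand is now bounded by $\Lambda_{h+1}\hat G_h$, and by (10) its mean is bounded by $C\hat G_h$.

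Conjugate by $\hat G_h^{-1/2}$ and apply the Chernoff inequality with $a=\Lambda_{h+1}$, $\mu=Cq^l$ and $t=6\mu+a\log^2q$. The failure probability is at most $q^D2^{-\log^2q}$. This completes the induction.

Since $\Lambda_0\le q^{l+1}$ and the legs of stage $0$ contribute a factor $q^{e_0}$, we obtain
$$\sum_{j\in J}\chi_j\chi_j^T\preceq q^{D+2l+1}\,I\otimes G_0.$$
By (T3), every $\pi$ occurring in $G_0$ is admissible. ∎

### A.5. Functionals for the special types

We introduce *groups* $(\Phi_j)_{j\in J}$ of linear functionals on $\mathcal P^n_{\mathcal I}$. Each group uses its own independent random basis. For deficient $\alpha$ with $d$ modes, write $\hat g_\alpha=e^{\otimes(D-d)}\otimes A_\alpha g_\alpha$.

- **(a)** For each special multilinear $\alpha$ that is not a partner, take $\Phi_j(g)=\langle A_\alpha g_\alpha,\phi_j\rangle$ with $J=[q]^D$.
- **(b)** For each deficient $\alpha$, take $\Phi_j(g)=\langle g_{\alpha^*}+\hat g_\alpha,\phi_j\rangle$ with $J=[q]^D$.
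- **(c)** For each deficient $\alpha$, take $\Phi_j(g)=\langle g_{\alpha^*},\theta_j\rangle$ with $J=J_\alpha$.

Let $M=M(g)$ be the maximum of $\|g_\alpha\|_*$ over the special types.

**Lemma A.4.** *The total number of functionals is $\sum_{\alpha\ \mathrm{special}}\dim V_\alpha$. Moreover, $M\le C\max\|\Phi_j(g)\|_J$, where the maximum is over all groups.*

*Proof.* The count follows from $|J_\alpha|=\dim V_\alpha$. For (a), the estimate follows from (7) and Lemma A.2.

Let $\delta$ bound the norms of groups (b) and (c) for a deficient $\alpha$. By (7), $\|g_{\alpha^*}+\hat g_\alpha\|\le\delta$. Orthogonality of the $\theta_j$ then gives $\|\langle\hat g_\alpha,\theta_j\rangle\|_{J_\alpha}\le2\delta$. By (8), $\|\hat g_\alpha\|\le2\sqrt{l!}\,\delta$. This bounds $\|g_{\alpha^*}\|$, and by Lemma A.2 it bounds $\|g_\alpha\|_*$. ∎

We next express each group as an expectation of signed point values. Let $\mathcal U$ denote the Haar matrices of its basis. Each $\Phi_j(g)$ is a sum of boundedly many expressions
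$$\lambda_j\,\mathbb E\big[\langle g_\beta,v_1(j)\otimes\dots\otimes v_i(j)\rangle\,\big|\,\mathcal U\big],\tag{11}$$
of the following two kinds.

For a partner $\beta=\alpha^*$, take $\lambda_j=1$, and $v_a=z_a$ or $v_a=z_a'$.

For $\beta=\alpha$, there is one expression for each admissible $\pi$. An unpaired mode at position $k$ receives the leg $y_k(j)$. The two modes of a pair receive a common new leg $y$, uniform on the sphere of radius $\sqrt q$ and drawn independently for each pair and each $j$. Since $\mathbb Eyy^T=I$, this reproduces the summand of $A_\alpha$ belonging to $\pi$ if
$$\lambda_j=\prod_{k\le D-d}\langle e,y_k(j)\rangle\prod_{\{k,k'\}\in\pi}\frac{\langle y_k(j),y_{k'}(j)\rangle}{\sqrt q}.$$
Each factor is distributed as a coordinate of a uniform point on that sphere. So w.o.p. all $|\lambda_j|\le\log^Dq$.

In each case the $v_a(j)$ form a tree family. This is already known for $z_a$. The other two cases are as follows.

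- For $z_a'$, let $k_0=D-d$ and let the other $k_h$ be the ends of the layers. The clusters are the layers, colored by $t$. Each occupies at most $l$ consecutive positions, so it meets each $z_a'$ at most once. All cells involved lie in $\mathcal C$.
- For the expression belonging to $\pi$, let $k_h=h$. Unpaired legs have stage equal to their position, and new legs have stage $D$. Then (6) gives (T2). The clusters are the pairs and the unpaired legs. An admissible coloring extends to the latter because a slot has at most $T$ modes.

The family remains a tree family if we adjoin the vectors $z_a(j)$ of an independent product basis in other cells. Their legs at positions up to $k_0$ receive stage $0$. Those in $(k_{h-1},k_h]$ receive stage $h$ and form clusters of size one.

The inner product in (11) is $|\mathfrak S_\beta|^{-1}$ times the coefficient of $\xi_1\cdots\xi_i$ in $g(\sum_a\xi_av_a(j))$. It is therefore a fixed linear combination of the values at $\xi\in\{0,\dots,l\}^i$. Choose one expression (11) and then one such $\xi$ uniformly at random, using the same choice for all $j$. With $v(j)=\sum_a\xi_av_a(j)$, we obtain
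$$\Phi_j(g)=\mathbb E[\lambda_j'\,g(v(j))\mid\mathcal U],\qquad|\lambda_j'|\le C|\lambda_j|.$$
Finally, draw signs $\sigma_j\in\{\pm1\}$ whose conditional means are $\lambda_j'/q$, clipped to $[-1,1]$. We call $(\sigma_j,v(j))_{j\in J}$ a *sample* of the group. W.o.p. $\mathcal U$ is such that clipping never occurs, and then
$$\mathbb E[\sigma_jg(v(j))\mid\mathcal U]=\Phi_j(g)/q.\tag{12}$$

**Lemma A.5.** *Let $(\sigma_j^c,v^c(j))$, $c=1,\dots,R$, be samples of a group that are independent given $\mathcal U$. W.o.p., for all $g$ and all $c$,*
$$\|g(v^c(j))\|_J\le LM,\qquad\Big\|\frac1R\sum_{c=1}^R\sigma_j^cg(v^c(j))-\frac{\Phi_j(g)}q\Big\|_J\le q^{-2}M.$$

*Proof.* The terms of $g(v^c(j))$ have type $\beta$ or a deficient type formed from the cells of $\beta$. Thus only boundedly many types occur for one group, and all are special.

A partner occurs only through $\langle g_{\alpha^*},\phi_j\rangle$ or $\langle g_{\alpha^*},\theta_j\rangle$, which orthogonality controls. Lemma A.3 applies to every other term, after conditioning on the choice of the expression and of $\xi$. This gives the first bound.

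Give the direct sum of these boundedly many spaces $V_\gamma$ the norm $(\sum_\gamma\|g_\gamma\|_*^2)^{1/2}$, which is at most $CM$. On it, consider the maps $N_c:g\mapsto(\sigma_j^cg(v^c(j)))_j$, with $\|\cdot\|_J$ on the range. The same argument gives $\|N_c\|\le L$ w.o.p., and $\|N_c\|\le q^C$ always.

Replace $N_c$ by zero if $\|N_c\|>L$. By Markov's inequality, w.o.p. this changes $\mathbb E[N_c\mid\mathcal U]$ by at most $R^{-1/2}$. The Hoeffding inequality, applied given $\mathcal U$, now yields w.o.p.
$$\Big\|\frac1R\sum_cN_c-\mathbb E[N_1\mid\mathcal U]\Big\|\le\frac{2L\log q}{\sqrt R}=2q^{-3}\log q$$
for the original maps. Together with (12), this proves the second bound. ∎

### A.6. Construction of the states

Divide the full cells outside $\mathcal C$ into $l+1$ *classes*, each of size at least $B/(2l+2)$. In each class, choose a maximal collection of subsets of size $R+l-1$ such that any two share fewer than $l$ cells. We call these subsets *teams*.

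If a class has $B'$ cells, maximality shows that its number of teams is at least
$$\binom{B'}l\Big/\binom{R+l-1}l^2\ge\frac{B^l}{CR^{2l}}.$$
There are at most $CB^{l-1/(2l)}$ groups. Since $B\ge qR^{4l^2}$, every class has more teams than there are groups. A group involves at most $l$ cells outside $\mathcal C$. We can therefore give each group its own team, taken from a class that contains none of the group's cells.

For each assigned team, draw an independent product basis, and place $z_2(j),\dots,z_l(j)$ in $l-1$ of its cells. In the other $R$ cells, place independent copies $z_1^1(j),\dots,z_1^R(j)$ of the family $z_1(j)$. For each $c$, the tensors
$$\phi_j^c=z_1^c(j)\otimes z_2(j)\otimes\dots\otimes z_l(j)$$
satisfy (7). We call their type $\gamma_c$ a *host*. Hosts are not special, and every host lies within one class. No team contains a host of another team.

The states are of three kinds.

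1. For each type that is neither special nor a host, place a product basis in its cells and take
$$z_1(j)+\dots+z_l(j),\qquad j\in[q]^D.$$
2. For each group, draw samples as in Lemma A.5, and set $v^c(j)=0$ and $\sigma_j^c=1$ for $j\notin J$. Using the vectors of its team, take
$$x_j^c=v^c(j)+\eta\big(\sigma_j^cz_1^c(j)+z_2(j)+\dots+z_l(j)\big),\qquad j\in[q]^D,\quad1\le c\le R.$$
3. For each group, take
$$x_j^0=\sum_{c=1}^Rz_1^c(j)+z_2(j)+\dots+z_l(j),\qquad j\in J.$$

The first two kinds contribute $q^D=\dim V_\alpha$ states for each type that is not special. By Lemma A.4, the third kind contributes the total dimension of the special types. The resulting family $X$ therefore has exactly $n_p$ members.

### A.7. The sampling inequality

*Proof of Theorem A.1.* Each list of states above, for fixed type or fixed group and $c$, is built from a tree family with bounded coefficients. For the second kind, we treat $j\in J$ and $j\notin J$ separately. The signs do not affect the absolute value of a term.

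Fix an outcome for which Lemma A.5 holds for all groups and Lemma A.3 holds for all terms to which it applies. We also require every coordinate of every leg to be at most $\log q$ in absolute value. All of this holds w.o.p.

Let $g\in\mathcal P^n_{\mathcal I}$ and put $\Delta^2=q^{-D}\sum_{x\in X}g(x)^2$. Let $M'$ be the maximum of $\|g_\alpha\|_*$ over all types other than hosts, and $M''$ the maximum over all types.

*States of the first kind.* The value of $g$ is $\langle g_\alpha,\phi_j\rangle$ plus boundedly many terms of deficient type. By (7) and Lemma A.3,
$$M'\le\Delta+LM.\tag{13}$$

*States of the second and third kind.* Expanding gives
$$\sigma_j^cg(x_j^c)=\sigma_j^cg(v^c(j))+\eta^l\langle g_{\gamma_c},\phi_j^c\rangle+r_j^c,\qquad\|r_j^c\|_{[q]^D}\le\eta LM',\tag{14}$$
$$g(x_j^0)=\sum_{c=1}^R\langle g_{\gamma_c},\phi_j^c\rangle+r_j^0,\qquad\|r_j^0\|_J\le R^lLM'.\tag{15}$$

To verify the bound in (14), note that each term of $r_j^c$ contains a team vector. It thus carries a factor $\eta$, and its type is not a partner. If that type is multilinear, it also contains a cell outside the class of the team, so it is not a host. Lemma A.3 therefore bounds the term through $M'$.

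The remainder $r_j^0$ consists of at most $CR^l$ terms whose cells lie in the team. The only hosts inside the team are $\gamma_1,\dots,\gamma_R$, and their terms are displayed in (15). So Lemma A.3 gives this bound too.

*Elimination of the hosts.* Average (14) over $c$ and subtract $\eta^l/R$ times (15). The host terms cancel exactly. With (13) and the definition of $\eta$, we get
$$\Big\|\frac1R\sum_c\sigma_j^cg(v^c(j))\Big\|_J\le2\Delta+2\eta R^lLM'\le3\Delta+2q^{-2}M.$$
By Lemma A.5, every group satisfies $\|\Phi_j(g)\|_J\le3q\Delta+3M/q$. Lemma A.4 now gives $M\le C(q\Delta+M/q)$, and hence
$$M\le q^2\Delta.$$
Then (13) gives $M'\le2q^2L\Delta$. Finally, (14), (7) and Lemma A.5 give
$$M''\le\eta^{-l}(\Delta+2LM').$$

*Conclusion.* From here on, $O(1)$ in an exponent denotes a quantity bounded in terms of $l$ alone. Constants depending on $T$ are absorbed into one factor $q$. The parameters $B$, $L$, $R$ and $1/\eta$ are all $q^{O(1)}$. So are the number of types and the number of lists of states.

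We have shown $M''\le q^{O(1)}\Delta$. Conversely, the same expansions show that the values of $g$ on each list have norm at most $q^{O(1)}M''$, so $\Delta\le q^{O(1)}M''$. By (4) and (5),
$$q^{-O(1)}\|g\|^2\le\Delta^2\le q^{O(1)}n^m\|g\|^2.$$
Moreover, $q^{-O(1)}n^l\le q^D\le n^l$. Therefore
$$q^{-O(1)}n^l\|g\|^2\le\sum_{x\in X}g(x)^2\le q^{O(1)}n^{l+m}\|g\|^2.$$

All coordinates of the states are at most $l^2\log^Tq\le q$ in absolute value. Dividing the states by $q$ moves them into $[-1,1]^n$ and changes the two bounds by at most a factor $q^{2l}$. Since $q\le n^{1/T}$, the theorem follows. ∎
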